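# Second-order control of undamped PDEs without spillover: the non-collocated case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linear structures with infinitely many undamped modes whose actuator and sensor are not collocated. Spillover generally prevents finite-dimensional linear time-invariant controllers from stabilizing such plants, and the known remedies require damping or an infinite-dimensional observer. We prove that neither is necessary. For a contraction semigroup with compact resolvent, a time-varying output feedback with two real states achieves strong stability if and only if the undamped modes are controllable and observable. With one input and one output, the controller does not even need a model. One explicit, globally Lipschitz law stabilizes all undamped plants of this kind whose inverse frequency gaps grow no faster than a prescribed sequence. The frequencies, the actuator and sensor positions, and a constant delay of any length may all be unknown. The sequence is arbitrary, but we prove that no controller works for all sequences at once. The results are applied to a beam, a string, and a membrane.

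## 1. Introduction

A flexible structure has infinitely many vibration modes, whereas an implementable controller has finitely many states. The modes left out of the design are still driven by the actuator and seen by the sensor. Balas [1] showed that this spillover can destabilize an undamped structure. If the actuator and sensor are *collocated*, a passive controller avoids the problem because it can only remove energy [2, 3]. Such a controller needs no model and can be made adaptive [4]. Without collocation, the phase of the loop changes from mode to mode, and passivity is lost. Even with collocation, an arbitrarily small delay can destroy stability [5].

One approach to non-collocated plants relies on *dissipation*. If all but finitely many modes decay at a uniform exponential rate, finite-dimensional compensators exist [6] and can be constructed by Lyapunov or small-gain methods [7, 8]. For a damped beam, Selivanov and Fridman [9] regard the control as a disturbance for the neglected modes and compensate for the sum of their $L^2$ gains. Without damping, these gains are infinite. Generalized sampled-data designs [10] and universal adaptive controllers of Mårtensson's type [11–13] require exponential stabilizability, which fails for undamped structures with finitely many bounded actuators [14]. The other approach uses an *observer* containing a copy of the PDE [15, 16]. The resulting controller is infinite-dimensional and depends on the exact model.

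This leaves the question of whether a finite-dimensional controller can stabilize an undamped structure with a general actuator and sensor. For linear time-invariant (LTI) controllers the answer is negative, and it has been argued that passive damping is indispensable even when the model is exact [17]. We know of positive results only for special actuator–sensor pairs.

This paper answers the question affirmatively. Two controller states suffice whenever stabilization is possible at all (Theorem 3). For one input and one output, the same controller works for an entire class of unknown plants and all delays (Theorem 1). The only prior information is a growth order for the inverse frequency gaps and for the resolvent of the damped part, if there is one. Some such information is necessary (Theorem 2).

The controller sweeps through the frequencies, alternating narrowband measurements with narrowband pulses. As in [9], we view the control as a disturbance acting on the residue and add up the resulting gains. Here, the gains belong to individual pulses, so they are finite without damping and can be made summable in time. Generalized sampling and holding go back to [18], and long resonant pulses are standard in quantum control [19]. To overcome the unknown phase of the resonant mode, we use a discrete form of the logarithmic extremum-seeking law of Suttner and Dashkovskiy [20]; see also [21, 22].

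*Notations:* $X$ is a real Hilbert space with norm $\|\cdot\|$. Spaces and operators are complexified when needed, and $\langle\cdot,\cdot\rangle$ is linear in its first argument. The space $X_{-1}$ is the completion of $X$ in the norm $\|(I-A)^{-1}x\|$. The letter $\kappa$ denotes positive constants that may change from line to line. They depend on the plant and the design sequence, but not on time or the initial data.

### 1.1. Preliminaries: contraction semigroups

Let $A$ generate a $C_0$-semigroup of contractions $S(t)$ on a Hilbert space. The following is a special case of the theorem of Arendt, Batty, Lyubich, and Vũ [23, 24].

**Proposition 1.** *If $A$ has no spectrum on $i\mathbb R$, then $S(t)x\to0$ as $t\to\infty$ for every $x$.*

We also need a standard fact about undamped modes.

**Proposition 2.** *The eigenspaces of $A$ for distinct imaginary eigenvalues are orthogonal, and the orthogonal projections onto them commute with $S(t)$.*

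*Proof.* If $A\varphi=i\omega\varphi$, then $\langle S(t)^*\varphi,\varphi\rangle=e^{-i\omega t}\|\varphi\|^2$ and $\|S(t)^*\varphi\|\le\|\varphi\|$. Hence $S(t)^*\varphi=e^{-i\omega t}\varphi$, which gives both claims. ∎

## 2. Model description

### 2.1. A structure with a non-collocated actuator and sensor

Consider

$$
\dot x(t)=Ax(t)+Bu(t),\qquad y(t)=y_0(t-h),\qquad y_0=Cx,\qquad t\ge t_0\ge0, \tag{1}
$$

where $x(t)\in X$ and $h\ge0$ is a constant delay. The input $u$ and the measurement $y$ are real scalars, except in Section 3.8. We make the following assumptions throughout.

**(A1)** $A$ generates a $C_0$-semigroup of contractions $S(t)$.

**(A2)** $B\in X_{-1}$, that is, $\beta=(I-A)^{-1}B\in X$. The functional $C$ is bounded on $D(A)$ and admissible: for some $K>0$,

$$
\int_0^1|CS(t)x|^2dt\le K^2\|x\|^2,\qquad x\in D(A). \tag{2}
$$

**(A3)** The imaginary eigenvalues of $A$ have finite multiplicities and no finite accumulation point. If $Z$ is the orthogonal complement of their eigenvectors, then the restriction $A_0$ of $A$ to $Z$ has no spectrum on $i\mathbb R$.

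By Proposition 2, (A3) follows from (A1) if $A$ has compact resolvent. An undamped structure corresponds to $Z=\{0\}$. No relation between $B$ and $C$ is assumed.

### 2.2. Well-posedness

Our inputs are locally absolutely continuous. For such inputs, $\tilde x=x-\beta u$ satisfies

$$
\dot{\tilde x}=A\tilde x+\beta(u-\dot u).
$$

Hence, (1) has a unique mild solution, which is continuous in $X$. As usual for unbounded $B$ and $C$, the output means

$$
y_0=C\tilde x+du,
$$

where $d\in\mathbb R$ is a constant of the plant and $C\tilde x\in L^2_{\rm loc}$ is defined by continuity using (2); see [25, Chapter 4]. For bounded $C$, the choice $d=C\beta$ gives $y_0=Cx$.

Let $U=|u(t')|+|u(t)|+\int_{t'}^t(|u|+|\dot u|)$. Variation of constants and (2) give

$$
\begin{aligned}
&\|x(t)-S(t-t')x(t')\|\le\|\beta\|U,\\
&\int_{t'}^t|y_0|\le\kappa\,(\|x(t')\|+U)\quad\text{if }t-t'\le1.
\end{aligned} \tag{3}
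$$

On $[t_0,t_0+h]$, the measurement is an arbitrary integrable function, which is part of the initial data.

## 3. Finite-dimensional output-feedback control

We seek a controller with state $\xi\in\mathbb C\cong\mathbb R^2$ such that all closed-loop solutions satisfy

$$
\sup_{t\ge t_0}\big(\|x(t)\|+|\xi(t)|\big)\le ME_0,\qquad
\lim_{t\to\infty}\big(\|x(t)\|+|\xi(t)|\big)=0. \tag{4}
$$

Here $E_0=\|x(t_0)\|+|\xi(t_0)|+\|y\|_{L^1(t_0,t_0+h)}$, and $M$ does not depend on the initial data. We call this property *strong stability*.

### 3.1. Modal decomposition

Let $i\omega_n$, with $0\le\omega_1\le\omega_2\le\dots$, be the eigenvalues of $A$ on the upper imaginary half-axis, listed with multiplicity. Choose orthonormal eigenvectors $\varphi_n$, real if $\omega_n=0$. Set $m_n=1$ if $\omega_n=0$ and $m_n=2$ otherwise. Every real state decomposes as

$$
x=\sum_nm_n\operatorname{Re}(x_n\varphi_n)+z,\qquad
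\|x\|^2=\sum_nm_n|x_n|^2+\|z\|^2,
$$

where $x_n=\langle x,\varphi_n\rangle$ and $z\in Z$. Define $b_n=(1-i\omega_n)\langle\beta,\varphi_n\rangle$ and $c_n=C\varphi_n$. Then

$$
\dot x_n=i\omega_nx_n+b_nu,\qquad |b_n|\le(1+\omega_n)\|\beta\|,\qquad |c_n|\le K. \tag{5}
$$

The last bound is (2) for $x=\varphi_n$.

If $\Pi$ is the orthogonal projection onto $\ker(A-i\omega)$, we write $\Pi B=(1-i\omega)\Pi\beta$. The Hautus condition on the imaginary axis reads as follows.

**(H)** For every imaginary eigenvalue, $\Pi B$ is onto $\operatorname{ran}\Pi$, and $C$ is injective on $\operatorname{ran}\Pi$.

For scalar $u$ and $y$, this means that the frequencies are simple and $b_nc_n\ne0$ for all $n$.

No output feedback can achieve (4) without (H). If $\Pi B$ is not onto, then $|\langle x,\varphi\rangle|$ is constant for some eigenvector $\varphi$. If $C\varphi=0$ for an eigenvector $\varphi$, then adding the real or imaginary part of $e^{i\omega t}\varphi$ to a solution changes neither $u$ nor $y$.

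For $k=1,2,\dots$, let $D_k\ge1$ be the least number such that

$$
\begin{aligned}
&|\mu-\mu'|\ge1/D_k&&\text{for distinct }\mu,\mu'\in\{\pm\omega_n\}\cap[-k-1,k+1],\\
&\|(i\nu-A_0)^{-1}\|\le D_k&&\text{for }\nu\in[-k,k].
\end{aligned} \tag{6}
$$

By (A3), every $D_k$ is finite. For an undamped structure, only the first line is relevant.

### 3.2. Spillover under time-invariant control

Consider the hinged beam with a piezoelectric patch from [9], without damping and with a displacement sensor:

$$
\begin{aligned}
&v_{tt}+v_{\zeta\zeta\zeta\zeta}=[\delta'(\zeta-\zeta_L)-\delta'(\zeta-\zeta_R)]u,\qquad 0<\zeta<\pi,\\
&v=v_{\zeta\zeta}=0\ \text{ at }\zeta=0,\pi,\qquad y_0(t)=v(\zeta_S,t).
\end{aligned} \tag{7}
$$

The energy norm is $\|x\|^2=\|v_{\zeta\zeta}\|_{L^2}^2+\|v_t\|_{L^2}^2$. In the basis $e_n=\sqrt{2/\pi}\sin n\zeta$,

$$
\ddot v_n+\omega_n^2v_n=\alpha_nu,\qquad\omega_n=n^2,\qquad
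\alpha_n=n\sqrt{2/\pi}\,(\cos n\zeta_R-\cos n\zeta_L).
$$

Since $\sum\alpha_n^2/\omega_n^2<\infty$ and the sensor is bounded, (A1)–(A3) hold. Moreover, $D_k=1$ and $|b_nc_n|=|\alpha_ne_n(\zeta_S)|/(2n^2)$. Thus (H) holds exactly when

$$
\zeta_S/\pi,\quad(\zeta_R+\zeta_L)/\pi,\quad(\zeta_R-\zeta_L)/\pi\quad\text{are irrational}. \tag{8}
$$

The next proposition makes the obstruction described in [1, 17] precise for this beam. It is proved in Appendix A.

**Proposition 3 (Failure of LTI control).** *Let (8) hold and $h=0$. For every finite-dimensional LTI controller, the closed loop with (7) has infinitely many eigenvalues with nonnegative real part.*

### 3.3. The controller

Let $p(\sigma)=1-\cos2\pi\sigma$ on $[0,1]$ and $p=0$ elsewhere. Define

$$
N(\xi)=\xi e^{i\ln|\xi|},\qquad N(0)=0.
$$

This function satisfies

$$
|N(\xi)|=|\xi|,\qquad N(\xi\xi')=N(\xi)N(\xi'),\qquad |N(\xi)-N(\xi')|\le2|\xi-\xi'|. \tag{9}
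$$

For the last property, take $0<|\xi|\le|\xi'|$. The left-hand side is then at most $|\xi-\xi'|+|\xi|\ln(|\xi'|/|\xi|)$, and the second term is at most $|\xi'|-|\xi|$.

The only design parameter is a sequence of positive integers $\gamma_k$. Starting from $t=0$, we divide time into stages, blocks, and cycles:

- *Stage* $k=1,2,\dots$ uses $T=T_k=k^8\gamma_k^2$ and consists of $k^5T$ blocks.
- Its $j$th *block* uses the frequency $\nu=j/(k^4T)\in(0,k]$ and consists of four cycles, $l=0,1,2,3$.
- Each *cycle* has length $3T$.

With $\tau\in[0,3T)$ denoting the time since the current cycle began, the controller is

$$
\boxed{
\begin{aligned}
\dot\xi&=-\mathbf 1_{[0,T)}(\tau)\,\xi+\frac1T\,p\Big(\frac\tau T-1\Big)e^{-i\nu\tau}y,\\
u&=\frac{2}{k^2T}\,p\Big(\frac\tau T-2\Big)\operatorname{Re}\big(i^le^{i\nu\tau}N(\xi)\big).
\end{aligned}} \tag{10}
$$

In the first third of a cycle, $\xi$ decays. In the second, it records the component of $y$ at frequency $\nu$. In the last, it stays constant and generates a pulse. Since $u=0$ during the first two thirds, the closed-loop solution is uniquely determined, one third at a time, for all $t\ge t_0$.

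We have $0\le p\le2$, $\int p=1$, $\int|p'|=4$, and $\int|p''|=8\pi$. Therefore, on any part of a pulse, the quantity $U$ in (3) satisfies

$$
U\le20|\xi|/k. \tag{11}
$$

### 3.4. Gain of the residue

Fix $\nu\in(0,k]$. We call $\omega_n$ *resonant* if $|\omega_n-\nu|<1/(2D_k)$. By (6), at most one point of $\{\pm\omega_n\}$ is this close to $\nu$. It cannot be negative, since its opposite would be closer still.

Let $\Pi$ be the orthogonal projection onto the resonant eigenspace, or $\Pi=0$ if there is none. We call $\ker\Pi$ the *residue*. By Proposition 2 and (6), $A-i\nu$ has an inverse $R$ on the residue, and $\|R\|\le2D_k$.

Both the measurement and the pulse are described by

$$
F=\int_0^1p(\sigma)e^{-i\nu T\sigma}S(T\sigma)\,d\sigma.
$$

On the resonant eigenspace,

$$
F\Pi=P(\Delta)\Pi,\qquad P(\Delta)=\int_0^1p(\sigma)e^{i\Delta\sigma}d\sigma,\qquad\Delta=(\omega_n-\nu)T. \tag{12}
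$$

Clearly $|P|\le1$. For $|\Delta|\le1$,

$$
|P(\Delta)|\ge\int_0^1p(\sigma)\cos\big(\Delta(\sigma-\tfrac12)\big)d\sigma\ge\cos\tfrac12>2^{-1/4}. \tag{13}
$$

**Proposition 4 (Gain of one pulse).** *The operator $F$ maps $X$ into $D(A^2)$, and*

$$
\|(I-A)^jF(I-\Pi)\|\le200\pi\,k^jD_k^2T^{-2},\qquad j=1,2. \tag{14}
$$

*Proof.* Since $p$ and $p'$ vanish at $0$ and $1$, two integrations by parts give

$$
F(I-\Pi)=T^{-2}R^2\int_0^1p''(\sigma)e^{-i\nu T\sigma}S(T\sigma)(I-\Pi)\,d\sigma.
$$

The integral has norm at most $8\pi$. Both $R$ and $(I-A)R=(1-i\nu)R-I$ have norm at most $5kD_k$. Together with (12), this proves the claims. ∎

Since $FB=(I-A)F\beta$ and $C(I-A)^{-1}$ is bounded, it follows that

$$
\|FB-P(\Delta)\Pi B\|+\|CF-P(\Delta)C\Pi\|\le\kappa\,kD_k^2T^{-2}. \tag{15}
$$

The terms containing $P(\Delta)$ are absent if $\Pi=0$. Thus control and observation spillover are of order $T^{-2}$ per cycle, while the number of cycles in a sweep is only linear in $T$.

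### 3.5. Damping of the resonant mode

The effect of one pulse on the resonant mode has an unknown phase. Over four cycles, the first-order terms cancel, and the logarithm in $N$ leaves a negative second-order term. The following proposition is proved in Appendix B.

**Proposition 5 (Four-phase contraction).** *There is an absolute constant $w_0\in(0,1/4]$ with the following property. Let $w\in\mathbb C$ and $|w|\le w_0$. Suppose that real numbers $\rho_0,\dots,\rho_4$ satisfy one of the two recursions*

$$
\rho_{l+1}=\rho_l+\ln\big|1+wi^le^{i\rho_l}\big|,\qquad
\rho_{l+1}=\rho_l+\ln\big(1+2\operatorname{Re}(wi^le^{i\rho_l})\big) \tag{16}
$$

*for $l=0,1,2,3$. Then $\rho_4\le\rho_0-|w|^2/2$.*

We measure the closed-loop state by

$$
W(t)=\max\{\|x(t)\|,\ |\xi(t)|/(8K)\}.
$$

**Proposition 6 (One block).** *Let (H) hold and $D_k=O(\gamma_k)$. There is $k_0$ such that the following holds for every block of a stage $k\ge k_0$ that begins at or after $t_0$. Let $x$ and $W$ be the values at its beginning. Then $W(t)\le(1+\kappa/k)W\le\frac32W$ throughout the block, and*

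$$
x^{\rm end}=\Lambda x+r,\qquad\|r\|\le\kappa D_k^2T_k^{-2}W,\qquad|\xi^{\rm end}|\le6KW. \tag{17}
$$

*Here $\Lambda$ is $S(12T_k)$ followed by multiplication of the resonant coordinate $x_n$, if any, by a number of modulus at most*

$$
\exp\big(-\tfrac12k^{-4}|b_nc_n|^2|P(\Delta)|^4\big). \tag{18}
$$

*This number depends on $x$ and is real if $\omega_n=0$.*

*Proof.* Take $k_0$ so large that $T_k>\max\{h,2D_k\}$ for $k\ge k_0$. We first consider a single cycle, with initial values $x,\xi,W$ and final values $x^+,\xi^+$.

For $\tau\in[T,2T]$, we have $y=CS(\tau-h)x$. Since $T$ is an integer, (2) gives $\int_T^{2T}|y|\le KT\|x\|$. Hence, for $\tau\ge T$, the controller state is bounded by

$$
e^{-T}|\xi|+2K\|x\|\le4KW. \tag{19}
$$

Together with (3) and (11), this gives $W(t)\le(1+\kappa/k)W$ during the cycle. Applying these bounds four times and increasing $k_0$, we obtain the claims about $W(t)$ and $\xi^{\rm end}$.

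Next, (10) and the symmetry $p(1-\sigma)=p(\sigma)$ give

$$
\begin{aligned}
\xi^+&=e^{-T}\xi+e^{-i\nu T}CFS(T-h)x,\\
x^+&=S(3T)x+2k^{-2}\operatorname{Re}\big(i^lN(\xi^+)e^{3i\nu T}FB\big).
\end{aligned} \tag{20}
$$

The first identity holds for $x\in D(A)$ and extends to $X$ by density. By (15) and $e^{-T}\le T^{-2}$,

$$
|\xi^+-\theta x_n|\le\kappa kD_k^2T^{-2}W,\qquad
\theta=c_nP(\Delta)e^{-i\nu T+i\omega_n(T-h)}.
$$

In the second line of (20), replace $FB$ by $b_nP(\Delta)\varphi_n$, and then $\xi^+$ by $\theta x_n$. By (9), (15), (19), and $|b_n|\le\kappa k$, we obtain

$$
\|x^+-\Psi_l(x)\|\le\kappa D_k^2T^{-2}W, \tag{21}
$$

where

$$
\Psi_l(x)=S(3T)\big[x+2\operatorname{Re}\big(wi^lN(x_n)\varphi_n\big)\big],\qquad
w=k^{-2}b_nP(\Delta)N(\theta)e^{-3i\Delta}.
$$

If there is no resonant mode, (21) holds with $w=0$.

The number $w$ is the same in all four cycles of the block, and

$$
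|w|=k^{-2}|b_nc_n||P(\Delta)|^2\le\kappa/k.
$$

Increase $k_0$ so that $|w|\le w_0$. Each $\Psi_l$ then has Lipschitz constant at most $1+4|w|\le2$. Therefore, with $x$ and $W$ again taken at the beginning of the block, (21) gives

$$
\|x^{\rm end}-\Psi_3\circ\Psi_2\circ\Psi_1\circ\Psi_0(x)\|\le\kappa D_k^2T^{-2}W.
$$

This composition acts as $S(12T)$ on all components except $x_n$. If $x_n=0$, that coordinate remains zero. Otherwise, the logarithms of its successive moduli satisfy the first recursion in (16) when $\omega_n>0$, and the second when $\omega_n=0$. Proposition 5 yields (18). ∎

### 3.6. Stabilization without spillover

It remains to add up the spillover and the damping over all blocks.

**Theorem 1.** *Fix a sequence of positive integers $\gamma_k$. For every plant (1) satisfying (A1)–(A3), (H), and $D_k=O(\gamma_k)$, and for every delay $h\ge0$, the controller (10) guarantees (4). The constant $M$ does not depend on $t_0$.*

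*Proof. Step 1: the initial transient.* Let $t_*$ be the beginning of the first block that starts at or after $t_0$ and belongs to a stage $k\ge k_0$. The number of cycles meeting $[t_0,t_*]$ is bounded independently of $t_0$. Put

$$
E(t)=E_0+\sup_{[t_0,t]}(\|x\|+|\xi|).
$$

In the first third of a cycle, $E$ does not grow. In the last third, it grows by at most a factor $\kappa$, by (3) and (11).

In the middle third, $\|x\|$ does not grow. The integral of $|y|$ over any subinterval of length at most one is bounded by $\kappa E$, with $E$ taken at the beginning of that third (or at $t_0$, if this is later). Indeed, $y$ is either initial data or a delayed value of $y_0$, and (3) and (11) apply to the latter. By (10), $|\xi|$ grows by at most $\kappa E$.

Hence $E(t_*)\le\kappa E_0$.

*Step 2: boundedness.* Number the blocks after $t_*$ consecutively. Let $x^j$ and $W_j$ be the values at the beginning of block $j$, and let $\Lambda_j$ and $r_j$ be given by Proposition 6. Then

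$$
x^{j+1}=\Lambda_jx^j+r_j,\qquad\|r_j\|\le\delta_jW_j,\qquad
W_{j+1}\le\max\{\|x^{j+1}\|,\tfrac34W_j\}, \tag{22}
$$

where $\|\Lambda_j\|\le1$ and $\delta_j=\kappa D_k^2T_k^{-2}$ in stage $k$. The sum of $\delta_j$ over that stage is at most

$$
k^5T_k\cdot\kappa D_k^2T_k^{-2}=\kappa k^{-3}D_k^2/\gamma_k^2\le\kappa k^{-3}. \tag{23}
$$

Thus $\sum\delta_j<\infty$. Since $W_{j+1}\le(1+\delta_j)W_j$, we have $W_j\le\kappa E_0$. The bound inside each block gives the first part of (4). Moreover, $\sum\|r_j\|<\infty$.

*Step 3: convergence.* Fix $n$. In every complete stage with $k\ge\max\{k_0,\omega_n+1\}$, exactly $k^4$ blocks have $\nu\in(\omega_n,\omega_n+1/T_k]$. In these blocks, $|\Delta|\le1$, and $\omega_n$ is resonant because $T_k>2D_k$. By (13) and (18), the product of the $\Lambda_j$ over the stage multiplies the $n$th coordinate by a number of modulus at most

$$
\exp(-|b_nc_n|^2/4)<1. \tag{24}
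$$

On $Z$, the product acts as the semigroup, which tends to zero strongly by Proposition 1.

Along a given solution, the $\Lambda_j$ are fixed linear contractions. Dominated convergence over the coordinates therefore gives $\Lambda_{j-1}\cdots\Lambda_Jx^J\to0$ as $j\to\infty$, for every $J$. By (22),

$$
\|x^j\|\le\|\Lambda_{j-1}\cdots\Lambda_Jx^J\|+\sum_{j'\ge J}\|r_{j'}\|. \tag{25}
$$

Letting $j\to\infty$ and then $J\to\infty$, we get $x^j\to0$. The last inequality in (22) gives $W_j\to0$, and Proposition 6 gives $W(t)\to0$. ∎

**Remark 1 (Choice of the sequence).** The constant in $D_k=O(\gamma_k)$ need not be known. For example, $\gamma_k=2^{k^2}$ covers all plants for which $D_k$ grows at most exponentially, at any rate. Every individual plant satisfying (A1)–(A3) and (H) is covered by $\gamma_k=\lceil D_k\rceil$.

**Remark 2 (Overshoot).** Suppose that the controller is switched on at the beginning of a stage $k\ge k_0$ with $\xi(t_0)=0$. Then (23) and Proposition 6 give $\|x(t)\|\le(1+\kappa/k)\|x(t_0)\|$. Thus the relative energy overshoot can be made arbitrarily small.

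**Remark 3 (Actuators of finite bandwidth).** Let the structure be undamped and driven through an unknown finite-dimensional filter $\dot x_a=A_ax_a+B_au_a$, $u=C_ax_a$. Assume that $A_a$ is Hurwitz and that the transfer function $G_a$ of the filter has no imaginary zeros.

The spectra of $A$ and $A_a$ are disjoint, so $A\Sigma-\Sigma A_a=BC_a$ has an $X$-valued solution $\Sigma$. In the variables $(x+\Sigma x_a,x_a)$, the generator is $\operatorname{diag}(A,A_a)$. With a Lyapunov norm for $x_a$, this plant satisfies (A1)–(A3). Its coefficients are $b_nG_a(i\omega_n)$ and $c_n$, and $D_k$ changes by at most a constant factor. Hence the same controller, applied to $u_a$, stabilizes it.

The proof also gives a decay rate for smooth initial states.

**Corollary 1 (Algebraic decay).** *In Theorem 1, let $Z=\{0\}$ and $\gamma_k=k^a$ with an integer $a\ge0$. Suppose that $\inf_n(1+\omega_n)^q|b_nc_n|>0$ for some $q\ge1/2$. If $t_0=0$ and $x(0)\in D(A)$, then*

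$$
\|x(t)\|=O\big(t^{-1/((44+8a)q)}\big).
$$

*Proof.* Let $\|x\|_1=\|(I-A)x\|$. Since $FB\in D(A)$, the state lies in $D(A)$ at the end of every cycle. In the norm $\|\cdot\|_1$, the $\Lambda_j$ are contractions and the $\Psi_l$ have Lipschitz constant at most $2$.

Repeating the derivation of (21), with $j=2$ in (14) and $\|\varphi_n\|_1\le k+2$, gives $\|r_j\|_1\le\kappa k\delta_jW_j$ in stage $k$. These bounds are summable by (23), so $\|x^j\|_1$ is bounded.

Apply (25) with $J$ at the beginning of stage $k$ and $j$ in stage $2k$ or later. By (24), the modes with $\omega_n\le k-1$ contribute at most a constant times

$$
\sup_{\omega\ge0}\,(1+\omega)^{-1}\exp\big(-k(1+\omega)^{-2q}/\kappa\big)=O(k^{-1/(2q)}).
$$

The other modes contribute $O(k^{-1})$, and the remainders contribute $O(k^{-2})$. Since stage $2k$ has more than $k$ blocks, (22) and Proposition 6 give $W(t)=O(k^{-1/(2q)})$ after that stage. Stage $k$ lasts $12k^{21+4a}$, so stage $2k$ ends at a time $O(k^{22+4a})$. ∎

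### 3.7. Necessity of information about the gaps

We now show that no redesign can remove the condition $D_k=O(\gamma_k)$. Consider any controller

$$
\dot\xi=f(t,\xi,y),\qquad u=g(t,\xi,y),\qquad\xi(0)=\xi_0, \tag{26}
$$

of any finite dimension. Assume that $f$ and $g$ are piecewise continuous in $t$, and are bounded and Lipschitz in $(\xi,y)$ on bounded sets of $(t,\xi,y)$. We test it on the undamped plants

$$
\dot x_n=i\omega_nx_n+b_nu,\qquad y=2\operatorname{Re}\sum_nc_nx_n,\qquad\omega_n>0,\quad b,c\in\ell^2. \tag{27}
$$

**Theorem 2.** *Suppose that, for every finite-dimensional plant (27) satisfying (H) and every $x(0)$, the closed-loop solution with (26) is global and $x(t)\to0$. Then there is a plant (27) satisfying (A1)–(A3) and (H) for which some closed-loop solution has $\sup_t\|x(t)\|=\infty$.*

*Proof.* We add the modes in pairs. The $j$th pair has frequencies $j$ and $j+\epsilon_j$, and

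$$
\begin{aligned}
(b_{2j-1},b_{2j})&=(\theta_j,\theta_j),\\
(c_{2j-1},c_{2j})&=\big(\theta_j,-\theta_j(1-\theta_j^2)\big),\\
(x_{2j-1}(0),x_{2j}(0))&=(\theta_j,0).
\end{aligned}
$$

The numbers $\theta_j$, $\epsilon_j\in(0,1/2)$, $t_j\ge j$, and $\eta_j>0$ are chosen inductively. Given the first $j-1$ pairs, set $\theta_j=2^{-j}\min\{1,\eta_1,\dots,\eta_{j-1}\}$.

Temporarily take $\epsilon_j=0$. The new pair enters $y$ only through $2\theta_j\operatorname{Re}\psi$, where

$$
\psi=x_{2j-1}-(1-\theta_j^2)x_{2j},\qquad\dot\psi=ij\psi+\theta_j^3u.
$$

The earlier modes and $\psi$ form a finite-dimensional plant satisfying (H). By assumption, the solution is global and $\psi\to0$. On the other hand, $x_{2j-1}-x_{2j}=\theta_je^{ijt}$, so

$$
|x_{2j}(t)|=\theta_j^{-2}|\psi(t)-\theta_je^{ijt}|\to\theta_j^{-1}>j.
$$

Hence there is $t_j\ge j$ such that

$$
\text{the solution exists on }[0,t_j]\text{ and }\|x(t_j)\|>j. \tag{28}
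$$

In the variables $e^{-i\omega_nt}x_n$ and $\xi$, the closed loop is a locally Lipschitz ODE in a Hilbert space. It depends on the plant only through the curves $(b_ne^{-i\omega_nt})_n$ and $(c_ne^{i\omega_nt})_n$, with absent modes represented by zeros. By Gronwall's inequality, (28) survives small changes of the initial state and of these curves in $C([0,t_j];\ell^2)$.

We may therefore choose $\epsilon_j\in(0,1/2)$ preserving (28). We may then choose $\eta_j>0$ so that (28) survives the addition of any further pairs with $\sum_{j'>j}\theta_{j'}\le\eta_j$, whatever their frequencies. The rule defining $\theta_{j'}$ ensures this inequality.

The resulting plant has simple frequencies tending to infinity and $b_nc_n\ne0$. Its solution satisfies (28) for every $j$. ∎

### 3.8. Several inputs and outputs

Repeated frequencies require several actuators and sensors. Let $u$ and $y$ now be finite-dimensional vectors, with every column of $B$ and every row of $C$ satisfying (A2). If the model is known, two states still suffice, and the controller can be linear.

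**Theorem 3.** *Let (A1)–(A3) hold and $t_0=0$. An output feedback guaranteeing (4) exists if and only if (H) holds. In that case, it can be chosen linear, time-varying, and of order two, with bounded coefficients.*

*Proof.* Necessity was shown in Section 3.1. If $A$ has no imaginary eigenvalues, take $u=0$ and $\dot\xi=-\xi$, and use Proposition 1.

Otherwise, let $\Pi$ project onto the eigenspace containing $\varphi_n$. By (H), there are a complex column $g_n$ and a complex row $f_n$ such that

$$
\Pi Bg_n=\varphi_n,\qquad f_nC\Pi x=x_n\quad\text{for all }x.
$$

Choose a sequence $n(1),n(2),\dots$ in which every index occurs infinitely often. In the $j$th cycle, take $n=n(j)$, $\nu=\omega_n$, an integer $T\ge\max\{h,|f_n|,|g_n|\}$, and

$$
\begin{aligned}
\dot\xi&=-\mathbf 1_{[0,T)}(\tau)\,\xi+T^{-1}p(\tau/T-1)e^{-i\nu(\tau-h)}f_ny,\\
u&=-m_nT^{-1}p(\tau/T-2)\operatorname{Re}(e^{i\nu\tau}g_n\xi).
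\end{aligned}
$$

Let $x$ and $V=\max\{\|x\|,|\xi|\}$ be the values at the beginning of the cycle. Solving as in (20), up to a fraction $\vartheta\in[0,1]$ of the second or last third, produces the operators

$$
\int_0^\vartheta\tilde p(\sigma)e^{-i\nu T\sigma}S(T\sigma)\,d\sigma,\qquad
\tilde p(\sigma)=p(\sigma)\ \text{ or }\ p(\vartheta-\sigma).
$$

On $\operatorname{ran}\Pi$, they multiply by $\lambda=\int_0^\vartheta p\in[0,1]$. On $\ker\Pi$, the operator $A-i\nu$ is invertible by (A3). One integration by parts shows that their norms from $\ker\Pi$ to $D(A)$ are $O(1/T)$. Consequently,

$$
\begin{aligned}
\xi(\tau)&=\lambda x_n+O(V/T)&&\text{at }\tau=(1+\vartheta)T,\\
x(\tau)&=S(\tau)\big[x-\lambda m_n\operatorname{Re}(x_n\varphi_n)\big]+O(V/T)&&\text{at }\tau=(2+\vartheta)T.
\end{aligned}
$$

The implied constants depend on $n$, but not on $\vartheta$ or $T$. Choose $T$ so large that both errors are at most $2^{-j}V$.

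Then $\max\{\|x\|,|\xi|\}$ grows by at most a factor $1+2^{-j}$ during cycle $j$, which gives the bound in (4). Up to a summable error, the cycle sets $x_n$ to zero and applies $S(3T)$. Every coordinate is reset infinitely often, so (25) and Proposition 1 give $x\to0$ at the ends of the cycles. The two displayed formulas then give $\xi(t)\to0$ and $x(t)\to0$. ∎

## 4. Examples

*Beam.* For (7) under (8), Proposition 3 rules out all finite-dimensional LTI controllers. In contrast, (10) with $\gamma_k=1$ gives strong stability for every such placement and every delay.

For almost every $\zeta$, the Borel–Cantelli lemma gives $\inf_nn^{4/3}|\sin n\zeta|>0$. Hence $\inf_nn^5|b_nc_n|>0$ for almost every placement. Corollary 1 with $q=5/2$ then gives $\|x(t)\|=O(t^{-1/110})$ for $x(0)\in D(A)$.

*String.* Consider

$$
v_{tt}=v_{\zeta\zeta},\qquad v(0,t)=0,\qquad v_\zeta(\pi,t)=u(t),\qquad y(t)=v_t(\zeta_S,t-h).
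$$

Here $\omega_n=n-\frac12$ and $D_k=1$. The coefficients $b_n$ and $c_n$ are bounded, and the functions $e^{\pm i\omega_nt}$ are orthogonal on $(0,2\pi)$, which gives (A2). Condition (H) holds if $\sin\omega_n\zeta_S\ne0$ for all $n$.

Thus the controller used for the beam also stabilizes the string, for every $h\ge0$. This includes $\zeta_S=\pi$, where static velocity feedback loses stability under arbitrarily small delays [5].

*Membrane.* For a rectangle with fixed edges and sides $\pi$ and $2^{-1/4}\pi$, the squared frequencies are $j_1^2+\sqrt2\,j_2^2$ with $j_1,j_2\ge1$. The frequencies are simple but have no uniform gap. For integers $(a_1,a_2)\ne(0,0)$,

$$
|a_1+\sqrt2a_2|\ge(|a_1|+\sqrt2|a_2|)^{-1},
$$

which gives $D_k=O(k^3)$. Take a distributed force and an averaged velocity measurement whose $L^2$ profiles have no zero Fourier coefficients. Then (10) with $\gamma_k=k^3$ stabilizes the membrane, whatever the two profiles are. It stabilizes the beam and the string as well.

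## 5. Conclusions

Neither damping nor collocation is needed for finite-dimensional stabilization of flexible structures. Under the necessary Hautus condition, a time-varying controller with two states is enough. For one input and one output, an explicit controller needs only a growth order for $D_k$, and no controller can do without such information.

The results settle existence rather than performance. The guaranteed decay is slow, and the exponents were not optimized. Persistent measurement noise and plants with growing modes are not covered.

## Appendix A. Proof of Proposition 3

Let $Q(s)$ be the proper real-rational transfer function of the controller, and put $\varrho_n=\alpha_ne_n(\zeta_S)=O(n)$. For large $n$ and $|\lambda-\omega_n|\le2$, define

$$
G_n(\lambda)=\sum_{j\ne n}\frac{\varrho_j}{\omega_j^2-\lambda^2},\qquad
H_n(\lambda)=\frac{Q(i\lambda)}{1-Q(i\lambda)G_n(\lambda)}.
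$$

Since $|\omega_j^2-\lambda^2|\ge(j+n)(j^2+n^2)/\kappa$, we have $G_n=O(1/n)$. Hence $H_n$ is analytic and bounded uniformly in $n$. By Cauchy's estimate, so is $H_n'$ for $|\lambda-\omega_n|\le1$.

By Rouché's theorem, the equation

$$
\omega_n^2-\lambda^2=\varrho_nH_n(\lambda) \tag{A.1}
$$

has a root $\lambda=\lambda_1+i\lambda_2$ with $|\lambda-\omega_n|<1$. Then

$$
v_n=e^{i\lambda t},\qquad u=e_n(\zeta_S)H_n(\lambda)e^{i\lambda t},\qquad
v_j=\frac{\alpha_ju}{\omega_j^2-\lambda^2}\quad(j\ne n),
$$

together with the corresponding controller state, is a closed-loop solution of finite energy. Thus $i\lambda$ is an eigenvalue, with real part $-\lambda_2$.

Since $G_n(\lambda_1)$ is real, the imaginary part of (A.1) gives

$$
-\lambda_2\big(2\lambda_1+O(n)\big)=\frac{\varrho_n\operatorname{Im}Q(i\lambda_1)}{|1-Q(i\lambda_1)G_n(\lambda_1)|^2}.
$$

The bracket is positive for large $n$. The real rational function $\operatorname{Im}Q(i\lambda_1)$ either vanishes identically or has one sign for large $\lambda_1$. It therefore suffices to show that $\varrho_n$ takes each sign infinitely often.

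The sequence $\varrho_n/n$ is a nonzero finite linear combination of sequences $\sin n\vartheta$. It is bounded, has zero mean, and has positive mean square. If it eventually had one sign, its mean modulus, and hence its mean square, would be zero. ∎

## Appendix B. Proof of Proposition 5

Put $s_l=\rho_l-\rho_0$. Let $g=we^{i\rho_0}$ for the first recursion in (16), and $g=2we^{i\rho_0}$ for the second. All remainders below have absolute constants for $|w|\le1/4$.

We have $s_l=O(|g|)$, so Taylor's formula gives

$$
s_{l+1}-s_l=\operatorname{Re}(i^lg)-s_l\operatorname{Im}(i^lg)-\tfrac12q_l+O(|g|^3). \tag{B.1}
$$

Here $q_l=(-1)^l\operatorname{Re}(g^2)$ for the first recursion and $q_l=(\operatorname{Re}(i^lg))^2$ for the second. In both cases, $\sum_{l=0}^3q_l\ge0$.

Write $g=g_1+ig_2$. The terms in (B.1) are as follows.

| $l$ | $0$ | $1$ | $2$ | $3$ |
|---|---|---|---|---|
| $\operatorname{Re}(i^lg)$ | $g_1$ | $-g_2$ | $-g_1$ | $g_2$ |
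| $\operatorname{Im}(i^lg)$ | $g_2$ | $g_1$ | $-g_2$ | $-g_1$ |
| $s_l$, up to $O(\lvert g\rvert^2)$ | $0$ | $g_1$ | $g_1-g_2$ | $-g_2$ |

The real parts sum to zero, while

$$
\sum_{l=0}^3s_l\operatorname{Im}(i^lg)=g_1^2-g_2(g_1-g_2)+g_1g_2+O(|g|^3)=|g|^2+O(|g|^3).
$$

Summing (B.1), we obtain $s_4\le-|g|^2+O(|g|^3)$. Since $|w|\le|g|\le2|w|$, this is at most $-|w|^2/2$ for small $w_0$. ∎
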